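# Skew products with discontinuities: exponential mixing for $C^1$ cocycles and the sharp rate for Lipschitz cocycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eslami proved that correlations decay like $e^{-\gamma\sqrt n}$ for circle extensions of piecewise $C^{1+\alpha}$ expanding maps by piecewise $C^1$ cocycles that are not cohomologous to a piecewise constant. We prove that the decay is exponential. We then determine what happens below $C^1$. For Lipschitz cocycles, and more generally for cocycles of bounded variation, correlations are $O(e^{-K\sqrt n})$ for every $K$. This is optimal already for generic Lipschitz cocycles over the doubling map. Both upper bounds follow from a theorem valid in any dimension, which allows singularities and uses no Markov structure.

## 1. Introduction

Let $f$ be a piecewise expanding map preserving a probability measure $\mu=\rho\,dm$, where $m$ is Lebesgue measure. For a real function $\tau$, the skew product
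$$F(x,z)=(fx,\ z+\tau(x)),\qquad z\in\mathbb T=\mathbb R/\mathbb Z,$$
preserves $\nu=\mu\times dz$. Put
$$\operatorname{Cor}_{\varphi,\psi}(n)=\int\varphi\cdot\psi\circ F^n\,d\nu-\int\varphi\,d\nu\int\psi\,d\nu .$$
We say that $F$ *mixes exponentially* if for each $a\in(0,1]$ there are $C,\gamma>0$ such that
$$|\operatorname{Cor}_{\varphi,\psi}(n)|\le Ce^{-\gamma n}\|\varphi\|_{C^a}\|\psi\|_\infty\quad\text{for all }\varphi,\psi,n. \tag{1}$$

### Previous results

Eslami [E] proved the rate $e^{-\gamma\sqrt n}$, for some $\gamma>0$. His maps $f$ are piecewise $C^{1+\alpha}$ and covering, with countably many branches. His $\tau$ is piecewise $C^1$, has $\tau'/f'$ bounded, and is not cohomologous to a piecewise constant. He expected the true rate to be exponential.

Exponential estimates, all descending from Dolgopyat [D1, D2], are known under non-integrability assumptions in the following settings.

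- Butterley and Eslami [BE]: $f$ and $\tau$ are piecewise $C^2$, with finitely many pieces.
- Bruin and Terhesiu [BT]: $f$ is piecewise $C^2$ with finitely many images, and $\tau$ is piecewise $C^1$. There is a further condition on the image partitions.
- Araújo and Melbourne [AM], for semiflows: $f$ is $C^{1+\alpha}$ with full branches, and $\tau$ is piecewise $C^1$.
- Gouëzel [G] and Butterley [B]: $f$ is $C^2$ and nonuniformly expanding with a Young tower, in any dimension. In [B], $\tau$ is piecewise $C^1$ and may be singular, and the observables are supported over the base of the tower.
- Castorrini and Fernando [CF]: $C^\infty$ cocycles over certain partially hyperbolic maps.

All these results need $\tau$ to be at least piecewise $C^1$. For Hölder cocycles over subshifts, Dolgopyat [D2] obtained superpolynomial decay under Diophantine conditions.

### New results

Let $\mathcal E$ be the class of maps $f$ of $(0,1)$ with the following properties.

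- Countably many disjoint open intervals $O_h$ cover $(0,1)$ up to a null set. Each $f:O_h\to U_h$ is a $C^1$ diffeomorphism, whose inverse $h$ satisfies $|h'|\le\lambda<1$.
- The functions $\log|h'|$ are uniformly $\alpha$-Hölder, and $\sum_h\Lambda_h<\infty$, where $\Lambda_h=\sup|h'|$.
- There is a mixing invariant probability $\rho\,dm$ with $\rho>0$ a.e.

After cutting the circle at a point, $\mathcal E$ contains the maps of [E] (see §7). Branches may be subdivided at finitely many further points, such as discontinuities of $\tau$.

We call $\tau$ *cohomologous to a piecewise constant* if $\tau=w\circ f-w+\chi$, with $w$ Lipschitz on $[0,1]$ and $\chi$ constant on each $O_h$. One must allow $w(0)\neq w(1)$, also in [E]. Indeed, for $fx=2x \bmod 1$ and $\tau(x)=x$, the function $z-x \bmod 1$ is $F$-invariant, and $w(x)=x$.

**Theorem 1.** *Let $f\in\mathcal E$. Suppose the functions $\tau\circ h$ are uniformly Lipschitz, and each is $C^1$ or, more generally, a primitive of a Riemann integrable function. Then $F$ mixes exponentially if and only if $\tau$ is not cohomologous to a piecewise constant.*

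**Theorem 2.** *Let $f\in\mathcal E$ and $\sum_h\Lambda_h\operatorname{Var}(\tau|_{O_h})<\infty$. Suppose no measurable $\theta$ satisfies $\tau'=f'\cdot\theta\circ f-\theta$ a.e. Then for every $K>0$ and $a\in(0,1]$ there is $C$ such that*
$$|\operatorname{Cor}_{\varphi,\psi}(n)|\le Ce^{-K\sqrt n}\|\varphi\|_{C^a}\|\psi\|_\infty\quad\text{for all }\varphi,\psi,n. \tag{2}$$
*If the $\tau\circ h$ are uniformly Lipschitz, the assumption on $\tau'$ holds exactly when $\tau$ is not cohomologous to a piecewise constant.*

Theorem 2 allows a dense set of jumps and a singular continuous part.

Let $\mathcal X$ be the space of $1$-Lipschitz functions $\mathbb T\to\mathbb R$. It is complete for the metric $\|\tau-\tilde\tau\|_\infty+\|\tau'-\tilde\tau'\|_1$.

**Theorem 3.** *Let $fx=2x\bmod1$, and let $0<\omega_n\to\infty$. For a residual set of $\tau\in\mathcal X$, the function $\tau$ is not cohomologous to a piecewise constant, and yet there are $\varphi,\psi\in C^\infty(\mathbb T^2,\mathbb C)$ with*
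$$|\operatorname{Cor}_{\varphi,\psi}(n)|\ge e^{-\omega_n\sqrt n}\quad\text{for infinitely many }n.$$

Theorem 1 gives the exponential rate expected in [E], without $C^2$, finite-image or Markov assumptions. Theorems 2 and 3 show that the dichotomy of [BE] is false for Lipschitz cocycles, and identify the optimal general bound in that class. I know of no earlier result of either kind.

## 2. The general theorem

Let $X\subset\mathbb R^d$ be bounded and open, with $m(X)=1$. Let $O_h$, $h\in\mathcal H$, be countably many disjoint open subsets covering $X$ up to a null set. Assume that $f:O_h\to U_h\subset X$ is a $C^1$ diffeomorphism with inverse $h$, and that $\|Dh\|\le\lambda<1$. We write $\mathcal H^n$ for the inverse branches of $f^n$, with the same notation $O_h,U_h$.

Let $\tau:X\to\mathbb R$ be Borel. Put
$$e(t)=e^{2\pi it},\qquad J_n=|\det Df^n|^{-1},\qquad J=J_1,\qquad \tau_n=\sum_{j<n}\tau\circ f^j .$$
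The transfer operators are
$$Lu(x)=\sum_{fy=x}J(y)u(y),\qquad L_bu=L(e(b\tau)u)\quad(b\in\mathbb Z).$$
Our assumption on the base is:

**(M)** There are $\sigma\in(0,1)$ and a bounded probability density $\rho>0$ a.e. such that $\|L^nu-\rho\int u\,dm\|_\infty\le C\sigma^n\|u\|_{\rm Lip}$ for all $n\ge0$.

A measurable function $R:X\to[0,1]$ is a *regularity radius* if, for some $\alpha\in(0,1]$, the following holds. Whenever $h\in\mathcal H$, $y\in O_h$, $0<s\le1$ and $x'\in\mathbb R^d$ satisfy $|x'-fy|<sR(y)$, we have
$$x'\in U_h,\qquad|\log J(hx')-\log J(y)|\le s^\alpha,\qquad|\tau(hx')-\tau(y)|\le s. \tag{3}$$
We use a weak and a strong tail condition. Each asks for a regularity radius $R$ and a number $\beta>0$ such that, for all $n$:

**(W)** $m\{R<\lambda^n\}\le Ce^{-\beta n}$.

**(S)** $\|L^n1_{\{R<\lambda^n\}}\|_\infty\le Ce^{-\beta n}$.

Integration shows that (S) implies (W). Under (W) we have $R>0$ a.e., so $\tau$ is differentiable a.e. by Stepanov's theorem. The non-integrability condition is:

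**(NI)** No measurable $\theta:X\to(\mathbb R^d)^*$ satisfies $D\tau=(\theta\circ f)Df-\theta$ a.e.

Recall that $\tau$ is *strictly differentiable* at $y$ if
$$\tau(y')-\tau(y'')=D\tau(y)(y'-y'')+o(|y'-y''|)\quad\text{as }y',y''\to y.$$
This holds whenever $\tau$ is $C^1$ near $y$.

**Theorem 4.** *Assume (M) and (NI).*

*(A) If (S) holds and $\tau$ is strictly differentiable a.e., then $F$ mixes exponentially.*

*(B) If (W) holds, then (2) holds for every $K$ and $a$.*

Condition (S) can be checked as follows.

**Lemma 5.** *Assume (M), and let $j\in\{0,1\}$. Suppose there are $c,A>0$ and functions $\psi_r\ge L^j1_{\{R<r\}}$, $0<r\le1$, with $\int\psi_r\le Cr^c$ and $\|\psi_r\|_{\rm Lip}\le Cr^{-A}$. Then (S) holds.*

*Proof.* Take $r=\max(\lambda,\sigma^{1/(2A)})^n\ge\lambda^n$. By (M), $\|L^{n-j}\psi_r\|_\infty\le Cr^c+C\sigma^{n/2}$. ∎

**Example.** Let $\Sigma$ be a closed set containing every $\partial O_h$, $h\in\mathcal H$, and put $d_\Sigma=\operatorname{dist}(\cdot,\Sigma)$. Suppose $m\{d_\Sigma<r\}\le Cr^c$. Suppose also that on each ball $B(y,d_\Sigma(y)/2)$ the Lipschitz constant of $\tau$ and the $\alpha$-Hölder constant of $\log J$ are at most $Cd_\Sigma(y)^{-A}$. Then a small multiple of a large power of $d_\Sigma$ is a regularity radius. Under (M), Lemma 5 with $j=0$ gives (S).

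Thus Theorem 4 allows unbounded distortion and unbounded twist, as for Lorenz maps with logarithmic $\tau$. Unlike [B], it needs only $C^{1+\alpha}$ branches and places no restriction on the support of the observables. It does not cover the nonuniformly expanding bases of [G, B].

**Method.** The scheme of a Lasota–Yorke inequality plus an $L^2$ contraction is Dolgopyat's [D1]. Almost orthogonality of transversal branches is used as in Tsujii [T]. We measure regularity by pointwise majorants, in the spirit of Hajłasz [H]. The main device is to measure a majorant at scale $\lambda^k/|b|$ only after applying $L^k$, which absorbs the discontinuities and singularities.

In §§3–6 we prove (A) and (B) together. Constants $C$ do not depend on $b,n,k$ or $\varepsilon$.

## 3. Norms and a Lasota–Yorke inequality

By (M), $L\rho=\rho$ and $M:=\sup_n\|L^n1\|_\infty<\infty$. Also $|L_b^nu|\le L^n|u|$. Cauchy–Schwarz gives, for $v,w\ge0$,
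$$\|L^n(vw)\|_2^2\le\|L^n(v^2)\|_\infty\|w\|_2^2. \tag{4}$$
So the operators $L_b^n$ are contractions of $L^1$ and are uniformly bounded on $L^2$ and $L^\infty$.

Set $(p,q)=(2,2)$ in case (A), and $(p,q)=(1,\infty)$ in case (B). For $i\ge1$ let
$$\kappa_i=\min\{1,(\lambda^{i-1}/R)^\alpha\}\ \le\ 1_{\{R<\lambda^{\lfloor i/2\rfloor}\}}+C\lambda^{\alpha i/2}.$$
There is $\eta\in(0,\log(1/\lambda)]$ such that
$$\|L^i(\kappa_iw)\|_p\le Ce^{-\eta i}\|w\|_q. \tag{5}$$
In case (A) this follows from (4) and (S). In case (B) it follows from (W).

Write $\langle b\rangle=\max(1,|b|)$. A measurable $g\ge0$ is a *level-$k$ majorant* of $u$ if, for $x,x'$ outside some null set,
$$|x-x'|<\lambda^k/\langle b\rangle\quad\Longrightarrow\quad|u(x)-u(x')|\le g(x)+g(x').$$
Define
$$\|u\|_{(b)}=\|u\|_q+\sup_{k\ge0}\ e^{\eta k}\inf\{\|L^kg\|_p:\ g\text{ is a level-}k\text{ majorant of }u\}.$$
Constant majorants show that $\|u\|_{(b)}\le C\|u\|_{\rm Lip}$.

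**Lemma 6.** *For all $b\in\mathbb Z$ and $n\ge0$,*
$$\|L_b^nu\|_{(b)}\le Ce^{-\eta n}\|u\|_{(b)}+C\|u\|_q.$$

*Proof.* Fix $k$ and put $r=\lambda^k/\langle b\rangle$. Let $g$ be a level-$(k+n)$ majorant of $u$. Write
$$W_n=J_ne(b\tau_n),\qquad \Gamma=\sum_{j=1}^n\kappa_{k+j}\circ f^{n-j},\qquad G=CJ_n\cdot(\Gamma|u|+g).$$
Let $|x-x'|<r$ and $h\in\mathcal H^n$, and put $y=hx$, $y'=hx'$. We claim that, for $x,x'$ outside a null set,
$$|W_n(y)u(y)-W_n(y')u(y')|\le G(y)+G(y'). \tag{6}$$
Here a term is read as $0$ if $h$ is undefined at the point concerned.

Suppose first that $y$ is defined and $\Gamma(y)<1$. Put
$$s_j=\frac{\lambda^{j-1}r}{R(f^{n-j}y)}=\frac{\kappa_{k+j}(f^{n-j}y)^{1/\alpha}}{\langle b\rangle}<1.$$
Apply (3) successively at $f^{n-1}y,\dots,y$, with $s=s_1,\dots,s_n$. This shows that $h$ is defined on $B(x,r)$, that $|y-y'|<\lambda^nr$, and that
$$|\log J_n(y')-\log J_n(y)|\le\Gamma(y),\qquad|b|\,|\tau_n(y')-\tau_n(y)|\le\Gamma(y).$$
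Hence $J_n(y')\le3J_n(y)$ and $|W_n(y')-W_n(y)|\le C\Gamma(y)J_n(y)$. The left side of (6) is therefore at most
$$C\Gamma(y)J_n(y)|u(y)|+J_n(y')\big(g(y)+g(y')\big),$$
and (6) follows. The case $\Gamma(y')<1$ is symmetric. In the remaining case, $\Gamma\ge1$ at whichever of $y,y'$ are defined, and (6) is the triangle inequality.

Summing (6) over $h$ shows that $\tilde g=CL^n(\Gamma|u|+g)$ is a level-$k$ majorant of $L_b^nu$. By (5),
$$\|L^k\tilde g\|_p\le C\sum_{j=1}^n\|L^{k+j}(\kappa_{k+j}L^{n-j}|u|)\|_p+C\|L^{k+n}g\|_p\le Ce^{-\eta k}\|u\|_q+C\|L^{k+n}g\|_p.$$
The infimum of the last term over $g$ is at most $Ce^{-\eta(k+n)}\|u\|_{(b)}$. ∎

In particular, $\|L^n1\|_{(0)}\le C$. Adding the constant $\|\rho-L^n1\|_\infty$ to a majorant of $L^n1$ gives a majorant of $\rho$. Letting $n\to\infty$ at each level gives $\|\rho\|_{(0)}\le C$. If $g$ is a level-$k$ majorant of $\rho$, then $\|u\|_\infty g+\|\rho\|_\infty\|u\|_{\rm Lip}\lambda^k$ is one of $\rho u$. Thus
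$$\|\rho u\|_{(b)}\le\|\rho u\|_{(0)}\le C\|u\|_{\rm Lip}. \tag{7}$$

**Lemma 7.** *Let $\|u\|_{(b)}\le1$ and $k\ge0$.*

*(i) There is a level-$k$ majorant $g$ of $u$ with $\|g\|_1\le\|L^ng\|_2\le Ce^{-\eta k/2}$ for all $n\ge k$.*

*(ii) There is a function $u_k$ with $|u-u_k|\le2g$ a.e. and $\|u_k\|_{\rm Lip}\le C\langle b\rangle\lambda^{-k}\|u\|_\infty$. It lies in a finite-dimensional space of Lipschitz functions that depends only on $b$ and $k$.*

*Proof.* (i) In case (A) this follows from the definition. In case (B), choose $g$ with $\|g\|_1\le2e^{-\eta k}$ and replace it by $\min(g,2)$. This is still a majorant, and now $\|g\|_2^2\le4e^{-\eta k}$.

(ii) Let $r=\lambda^k/\langle b\rangle$. Take a finite partition of unity $(\chi_i)$ on $X$ with $\operatorname{Lip}\chi_i\le C/r$, whose supports have diameter less than $r$ and bounded overlap.

For real $u$, let $c_i$ be the essential supremum of $u-g$ on $\operatorname{supp}\chi_i$. The majorant property gives $|u-c_i|\le g$ a.e. on that support. Truncating $c_i$ to $[-\|u\|_\infty,\|u\|_\infty]$ preserves this. Put $u_k=\sum c_i\chi_i$. For complex $u$, treat the real and imaginary parts separately. ∎

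## 4. Slopes do not concentrate

Define the slope $\Theta_n(y)=D\tau_n(y)Df^n(y)^{-1}$. For $\delta>0$ put
$$Z_{n,\delta}(y)=\sum\big\{J_n(y'):\ f^ny'=f^ny,\ |\Theta_n(y')-\Theta_n(y)|\le\delta\big\}.$$

**Lemma 8.** $\displaystyle\lim_{\delta\to0}\ \limsup_{n\to\infty}\int Z_{n,\delta}\,dm=0.$

*Proof.* Consider the stationary Markov chain in which $x_0$ has law $\mu$, and $x_{j+1}=y\in f^{-1}x_j$ with probability $w(y)=J(y)\rho(y)/\rho(fy)>0$. Then
$$\Theta_n(x_n)=\sum_{j=1}^n\Theta_1(x_j)\,Df^{j-1}(x_{j-1})^{-1}.$$
By (3), the $j$-th term has norm at most $\lambda^{j-1}/R(x_j)$. By (W) and Borel–Cantelli, almost surely $R(x_j)\ge\lambda^{\lfloor j/2\rfloor}$ for all large $j$. So $\Theta_n(x_n)$ converges almost surely.

Let $\pi_x$ be the law of the limit given $x_0=x$. With the affine bijections $A_y\xi=(\xi+D\tau(y))Df(y)^{-1}$, we have
$$\pi_x=\sum_{fy=x}w(y)\,(A_y)_*\pi_y. \tag{8}$$

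We show that $\pi_x$ has no atoms for a.e. $x$, using the classical maximal-atom argument for stationary measures. Let $s(x)=\max_\xi\pi_x\{\xi\}$. By (8), $\rho s\le L(\rho s)$. The two sides have the same integral, so they are equal. By (M) and density, $L^nv\to\rho\int v$ in $L^1$ for every $v\in L^1$. Hence $s$ is a.e. constant.

Suppose $s>0$, and let $\Xi(x)$ be the finite nonempty set of atoms of $\pi_x$ of mass $s$. For $\xi\in\Xi(x)$, equation (8) expresses $s$ as an average of the numbers $\pi_y\{A_y^{-1}\xi\}\le s$. So all these numbers equal $s$, and $\Xi(fy)\subset A_y\Xi(y)$ for a.e. $y$. The bounded functions $\#\Xi\circ f$ and $\#\Xi$ have the same $\mu$-integral, so this inclusion is an equality a.e. The barycentre $\theta(x)$ of $\Xi(x)$ is then a measurable solution of $\theta(fy)=A_y\theta(y)$. This contradicts (NI), so $s=0$.

By change of variables,
$$\int Z_{n,\delta}\,dm=\int\sum_{y,y'\in f^{-n}x}J_n(y)J_n(y')\,1_{\{|\Theta_n(y)-\Theta_n(y')|\le\delta\}}\,dx.$$
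Fix $t>0$. The pairs with $\min(\rho(y),\rho(y'))<t$ contribute at most $2M\,m\{\rho<t\}$. For the other pairs we use
$$J_n(y)\le t^{-1}\rho(x)\,\mathbb P(x_n=y\mid x_0=x),$$
and likewise for $y'$. The $\limsup$ of their contribution is at most
$$t^{-2}\int\rho(x)^2\,(\pi_x\otimes\pi_x)\{|\xi-\xi'|\le\delta\}\,dx.$$
This tends to $0$ with $\delta$, because $\pi_x$ has no atoms. Finally let $t\to0$. ∎

## 5. Cancellation at high frequency

Call $b$ *$(\varepsilon,N)$-contracting* if $\|L_b^Nu\|_2\le\varepsilon\|u\|_{(b)}$ for all $u$.

**Proposition 9.** *For every $\varepsilon>0$ there are $N$ and $b_0$ such that every $b$ with $|b|\ge b_0$ is $(\varepsilon,N)$-contracting.*

*Proof.* Let $\varepsilon\le1/2$. It suffices to prove $\|L_b^Nu\|_2\le C\sqrt\varepsilon$ when $\|u\|_{(b)}\le1$.

**Step 1: choices independent of $b$.** By Lemma 8, choose $\delta$ such that $\int Z_{n,\delta}<\varepsilon^2$ for all large $n$. Put $T=1/(\delta\varepsilon)$, and choose $k$ with $e^{-\eta k}\le\varepsilon$. Fix $n\ge k$ such that
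$$\int Z_{n,\delta}<\varepsilon^2\qquad\text{and}\qquad\lambda^n\sqrt d\,T<\lambda^k.$$
Then $m\{Z_{n,\delta}>\varepsilon\}<\varepsilon$. By the theorems of Lusin and Egorov, there is a compact set $Y\subset\bigcup_{h\in\mathcal H^n}O_h$ with $m(X\setminus Y)<\varepsilon$ and the following properties.

- For every $y\in Y$, we have $Z_{n,\delta}(y)\le\varepsilon$ and $\sum_{f^ny'=f^ny}J_n(y')\le M$.
- The function $\tau_n$ is differentiable at every point of $Y$, and $D\tau_n|_Y$ is continuous.
- As $r\to0$, $\operatorname{ess\,sup}_{|t|<r}|\tau_n(y+t)-\tau_n(y)-D\tau_n(y)t|/|t|\to0$ uniformly in $y\in Y$.
- In case (A), $\tau_n$ is strictly differentiable at every point of $Y$.

Put $Y_i=\{y\in X:\operatorname{dist}(y,Y)<1/i\}$ in case (A), and $Y_i=Y$ in case (B). For an axis-parallel cube $Q$, let
$$\mathcal H_i(Q)=\{h\in\mathcal H^n:\ f^n(Y_i\cap O_h)\cap Q\ne\emptyset\}.$$

**Step 2: linearisation.** We claim that some $i$ has the following property. Let $|b|\ge iT$, and let $Q$ have side $T/|b|$. Then each $h\in\mathcal H_i(Q)$ is defined on all of $Q$. Moreover, there are $j_h>0$, unimodular constants $c_h$ and covectors $\xi_h$ such that
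$$|W_n(hx)-j_hc_he(b\xi_hx)|\le\varepsilon j_h\quad\text{for a.e. }x\in Q, \tag{9}$$
$$\sum_hj_h\le M,\qquad\sum_{h':\,|\xi_{h'}-\xi_h|\le\delta}j_{h'}\le\varepsilon\quad\text{for each }h. \tag{10}$$
All indices here range over $\mathcal H_i(Q)$.

If not, choose a counterexample $(b_i,Q_i)$ for each $i$. Then $\operatorname{diam}Q_i\to0$. For large $i$, the set $Y_i$ lies in a fixed finite union of the disjoint open sets $O_h$. Passing to a subsequence, we may assume that $\mathcal H_i(Q_i)$ is a fixed finite nonempty set and that $Q_i$ converges to a point $x_*$. We may also assume that, for each $h$ in this set, there are points $y_{h,i}\in Y_i\cap O_h$ with $f^ny_{h,i}\in Q_i$ that converge to some $y_h\in Y$.

The open sets $O_{h'}$ are disjoint and cover $Y$, so $y_h\in O_h$. Thus $f^ny_h=x_*$, and $Q_i\subset U_h$ for large $i$. Put $j_h=J_n(y_h)$ and $\xi_h=\Theta_n(y_h)$. Then (10) holds by the choice of $Y$, and $J_n\circ h\to j_h$ uniformly on $Q_i$.

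The essential oscillation of $x\mapsto\tau_n(hx)-\xi_hx$ on $Q_i$ is $o(\operatorname{diam}Q_i)=o(1/|b_i|)$. In case (A) this follows from strict differentiability at $y_h$. In case (B), expand $\tau_n$ at $y_{h,i}\in Y$ and use uniform differentiability, continuity of $D\tau_n|_Y$, and $h\in C^1$. So (9) holds for large $i$, a contradiction.

**Step 3: almost orthogonality.** Fix this $i$, put $b_0=iT$, and let $|b|\ge b_0$. Tile $\mathbb R^d$ by half-open cubes $Q$ of side $T/|b|$. Let
$$\Omega=\bigcup_Q\ \bigcup_{h\in\mathcal H_i(Q)}h(Q).$$
This union is disjoint and contains $Y_i$ up to a null set.

Let $g$ be the level-$k$ majorant from Lemma 7. Fix $Q$, write $\mathbb E_Q$ for the average over $Q$, and put $v_h=\mathbb E_Q(u\circ h)$. Since $\operatorname{diam}h(Q)<\lambda^k/|b|$,
$$|u\circ h-v_h|\le g\circ h+\mathbb E_Q(g\circ h)\quad\text{a.e. on }Q.$$
By (9), $j_h/2\le J_n\circ h\le2j_h$ on $Q$. Therefore, a.e. on $Q$,
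$$|L_b^n(1_\Omega u)|\le\Big|\sum_hj_hc_hv_he(b\xi_hx)\Big|+\varepsilon\sum_hj_h|v_h|+L^ng+4\,\mathbb E_QL^ng. \tag{11}$$

If $|\xi_h-\xi_{h'}|>\delta$, integration in a suitable coordinate gives
$$|\mathbb E_Q\,e(b(\xi_h-\xi_{h'})x)|\le\frac{\sqrt d}{T\delta}=\sqrt d\,\varepsilon.$$
Expand the square of the first term of (11), and use $2|v_hv_{h'}|\le|v_h|^2+|v_{h'}|^2$ together with (10). Its mean square over $Q$ is at most $(1+\sqrt dM)\varepsilon\sum j_h|v_h|^2$. The square of the second term is at most $\varepsilon^2M\sum j_h|v_h|^2$. Also
$$m(Q)\,j_h|v_h|^2\le2\int_{h(Q)}|u|^2.$$
Summing over $Q$ gives
$$\|L_b^n(1_\Omega u)\|_2^2\le C\varepsilon\|u\|_2^2+C\|L^ng\|_2^2\le C\varepsilon.$$
Hence $\|L_b^N(1_\Omega u)\|_2^2\le C\varepsilon$ for all $N\ge n$.

**Step 4: the remainder.** In case (B),
$$\|1_{X\setminus\Omega}u\|_2^2\le m(X\setminus Y)\|u\|_\infty^2\le\varepsilon,$$
and we take $N=n$.

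In case (A), the function $\zeta=\min(1,i\operatorname{dist}(\cdot,Y))$ is Lipschitz and independent of $b$. It satisfies $\zeta\ge1_{X\setminus\Omega}$ a.e. and $\int\zeta<\varepsilon$. By (M), there is $N\ge n$ with $\|L^N\zeta\|_\infty\le C\varepsilon$. Then (4) gives $\|L_b^N(1_{X\setminus\Omega}u)\|_2^2\le C\varepsilon$. ∎

## 6. Proof of Theorem 4

**Lemma 10.** *There is $C_0\ge1$ with the following property. Let $b\neq0$ be $(\varepsilon,N)$-contracting, with $C_0\varepsilon\le1/2$, and let $\|u\|_{(b)}\le1$. In case (A),*
$$\|L_b^nu\|_1\le C\,2^{-n/(N+C_0)}.$$
*In case (B), for every $t\ge\max\{1,N,\log|b|,\log(1/\varepsilon)\}$,*
$$\|L_b^nu\|_1\le(C_0\varepsilon)^{\lfloor n/(C_0t)\rfloor}+Ce^{-t}.$$

*Proof.* By Lemma 6, the powers of $L_b$ are uniformly bounded in $\|\cdot\|_{(b)}$.

(A) Lemma 6 applied to $L_b^Nu$ gives $\|L_b^{N+l}u\|_{(b)}\le Ce^{-\eta l}+C\varepsilon$. This is at most $1/2$ for $l=C_0$, if $C_0$ is a large enough integer. Now iterate.

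(B) Let $v=L_b^Nu$, so that $\|v\|_{(b)}\le C$ and $\|v\|_1\le\varepsilon$. Lemma 7 with $k=\lceil2t/\eta\rceil$ gives $v_k$ with
$$\|v-v_k\|_1\le Ce^{-t},\qquad\|v_k\|_1\le C\varepsilon,\qquad\|v_k\|_{\rm Lip}\le e^{Ct}.$$
Applying (M) to $|v_k|$ gives $\|L_b^lv_k\|_\infty\le C\varepsilon+C\sigma^le^{Ct}$. By Lemma 6,
$$\|L_b^{2l}v_k\|_{(b)}\le C(e^{-\eta l}+\sigma^l)e^{Ct}+C\varepsilon.$$
This is at most $C\varepsilon$ for $l=\lceil C't\rceil$, with $C'$ large.

So for some $n_1\le C_0t$, independent of $u$, we can write
$$L_b^{n_1}u=u'+u'',\qquad \|u'\|_{(b)}\le C_0\varepsilon,\qquad\|u''\|_1\le Ce^{-t}.$$
Repeat the decomposition on $u'$, for a total of $\lfloor n/(C_0t)\rfloor$ rounds. Since $L_b$ contracts $L^1$ and $C_0\varepsilon\le1/2$, the errors sum to at most $2Ce^{-t}$. ∎

We next treat the low frequencies. The idea of passing to a multiple of $b$ comes from [E].

**Lemma 11.** *For every $\varepsilon>0$ there is $N$ such that every $b\ne0$ is $(\varepsilon,N)$-contracting.*

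*Proof.* By Proposition 9 and Lemma 10, there is $b_1$ such that $\|L_b^nv\|_1\to0$ for all $|b|\ge b_1$ and all Lipschitz $v$. (In case (B), let $n\to\infty$ and then $t\to\infty$.)

Fix any $b\ne0$, and let
$$\mathcal K_n=\{e(b\tau_n)\,\psi\circ f^n:\ \|\psi\|_\infty\le1\}.$$
This is the image of the unit ball of $L^\infty$ under the adjoint of $L_b^n$. The sets $\mathcal K_n$ are therefore weak-$*$ compact, and they decrease with $n$.

Let $\zeta\in\bigcap\mathcal K_n$, and choose a positive integer $l$ with $l|b|\ge b_1$. For each $n$, we have $\zeta^l=e(lb\tau_n)\,\psi_n^l\circ f^n$ with $|\psi_n|\le1$. Thus
$$\Big|\int v\zeta^l\Big|\le\|L_{lb}^nv\|_1\to0$$
for every Lipschitz $v$, and so $\zeta=0$. By compactness,
$$\|L_b^nv\|_1=\max_{\zeta\in\mathcal K_n}\Big|\int v\zeta\Big|\to0\qquad\text{for every }v\in L^1.$$
For bounded $v$, the convergence also holds in $L^2$.

Now let $\|u\|_{(b)}\le1$, and take $u_k$ from Lemma 7. For $n\ge k$ we have $\|L_b^n(u-u_k)\|_2\le Ce^{-\eta k/2}$. For fixed $k$, the functions $u_k$ lie in an $L^1$-bounded subset of a finite-dimensional space of bounded functions. So $\|L_b^nu_k\|_2\to0$ uniformly in $u$. Hence $b$ is $(\varepsilon,n)$-contracting for all large $n$.

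An $(\varepsilon/\sqrt M,N)$-contracting frequency is $(\varepsilon,n)$-contracting for every $n\ge N$. Proposition 9 thus handles all but finitely many $b$ simultaneously, and the lemma follows. ∎

*Proof of Theorem 4.* Normalise $\|\varphi\|_{C^a}=\|\psi\|_\infty=1$, and let $B\ge1$ be an integer. Extend $\varphi$ to a Hölder function on $\mathbb R^d\times\mathbb T$. Mollify it in $x$ at scale $1/B$, and take the Fejér mean of order $B$ in $z$. This gives
$$\Big\|\varphi-\sum_{|b|\le B}\varphi_b(x)e(bz)\Big\|_\infty\le CB^{-a/2},\qquad\|\varphi_b\|_{\rm Lip}\le CB.$$
Changing variables in each mode,
$$|\operatorname{Cor}_{\varphi,\psi}(n)|\le CB^{-a/2}+\Big\|L^n(\rho\varphi_0)-\rho\!\int\!\rho\varphi_0\Big\|_1+\sum_{0<|b|\le B}\|L_{-b}^n(\rho\varphi_b)\|_1. \tag{12}$$
By (7), $\|\rho\varphi_b\|_{(b)}\le CB$. By Lemma 7 and (M), the middle term is at most $CB(e^{-\eta k/2}+\sigma^n\lambda^{-k})$ for every $k$. Taking $k=\lfloor cn\rfloor$ with $c$ small bounds it by $CBe^{-\gamma_0n}$, for some $\gamma_0>0$.

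(A) By Lemmas 10 and 11, the right side of (12) is at most $CB^{-a/2}+CB^2e^{-\gamma n}$, for some $\gamma>0$. Take $B=\lfloor e^{\gamma n/3}\rfloor$.

(B) Given $K\ge1$, choose $\varepsilon$ with $C_0\varepsilon\le e^{-2C_0K^2}$, and take $N$ from Lemma 11. For large $n$, Lemma 10 applies with $t=K\sqrt n$ to all $0<|b|\le e^t$. It gives
$$\|L_b^nu\|_1\le Ce^{-K\sqrt n}\|u\|_{(b)}.$$
With $B=\lfloor e^{K\sqrt n/3}\rfloor$, the right side of (12) is $O(e^{-aK\sqrt n/6})$. Since $K$ is arbitrary, (2) follows. ∎

## 7. Interval maps: proofs of Theorems 1 and 2

### Condition (M)

The argument is a standard one, following Keller [K] and Saussol [S]. We include it because there may be infinitely many branches.

Extend functions by zero to $\mathbb R$. Let $\operatorname{osc}(u,r,x)$ be the essential oscillation of $u$ on $B(x,r)$, and put
$$|u|_V=\sup_{0<r\le r_0}r^{-\alpha}\int_{\mathbb R}\operatorname{osc}(u,r,x)\,dx .$$
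The space $V$ with norm $\|u\|_1+|u|_V$ is a Banach space whose closed unit ball is compact in $L^1(0,1)$ [K, S]. It contains the Lipschitz functions. For every point $c$,
$$\operatorname*{ess\,sup}_{B(c,r_0/2)}|u|\le r_0^{-1}\int_{B(c,r_0/2)}\big(|u(x)|+\operatorname{osc}(u,r_0,x)\big)\,dx. \tag{13}$$
In particular, $V$ embeds in $L^\infty$.

Choose $n_0$ so that $\lambda_0=\lambda^{n_0}$ satisfies $2\lambda_0^\alpha+12\lambda_0<1$. The branches $h\in\mathcal H^{n_0}$ still have uniformly Hölder $\log|h'|$ and summable $\Lambda_h$. Place mass $\Lambda_h$ at each endpoint of each such $O_h$. The resulting finite measure has atoms of mass at most $2\lambda_0$. So for small $r_0$, every interval of length $r_0$ has mass at most $3\lambda_0$.

Let $T_h=1_{U_h}|h'|\,u\circ h$, and let $r\le r_0$ with $r_0$ small. For a.e. $x$ with $B(x,r)\subset U_h$,
$$\operatorname{osc}(T_h,r,x)\le2|h'(x)|\operatorname{osc}(u,\lambda_0r,hx)+Cr^\alpha|h'(x)|\,|u(hx)|.$$
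If $x$ is within $r$ of an endpoint of $U_h$, then
$$\operatorname{osc}(T_h,r,x)\le2\Lambda_h\operatorname*{ess\,sup}_{B(c,r_0/2)}|u|,$$
where $c$ is the corresponding endpoint of $O_h$. By (13), these boundary terms have total integral at most $12\lambda_0(r/r_0)(\|u\|_1+r_0^\alpha|u|_V)$. Hence
$$|L^{n_0}u|_V\le(2\lambda_0^\alpha+12\lambda_0)|u|_V+C\|u\|_1. \tag{14}$$

By the Ionescu Tulcea–Marinescu theorem, $L^{n_0}$ acts on $V$ as the direct sum of two parts. One has finite rank and is diagonalisable with unimodular eigenvalues. The other has spectral radius less than $1$.

Mixing and $\rho>0$ imply that $L^nu\to\rho\int u$ weakly in $L^1$. So the first part is $u\mapsto\rho\int u$. This proves (M) along multiples of $n_0$. Since $L$ is bounded on $L^\infty$, (M) holds for all $n$.

We can now check that the maps of [E] belong to $\mathcal E$. Only $\rho>0$ is not among the assumptions there. The spectral decomposition above used neither mixing nor positivity. By Cesàro averaging, it shows that every invariant density lies in $V$. A nonzero nonnegative element of $V$ is bounded below on some interval, since its integrated oscillation tends to $0$ with $r$. The set $\{\rho>0\}$ is forward invariant up to null sets, so the covering assumption of [E] gives $\rho>0$ a.e.

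### Condition (NI) for Lipschitz cocycles

Suppose $\operatorname{Lip}(\tau\circ h)\le C_\tau$ for all $h\in\mathcal H$. If $\tau$ is cohomologous to a piecewise constant, differentiation shows that (NI) fails.

Conversely, suppose $\tau'=f'\cdot\theta\circ f-\theta$ with $\theta$ measurable. Then
$$\theta\circ f^n=\Theta_n+\theta/(f^n)'.$$
Here $|\Theta_n|\le C_\tau/(1-\lambda)$, and the last term tends to $0$ a.e. Since $\mu$ is invariant,
$$\|\theta\|_\infty\le C_\tau/(1-\lambda). \tag{15}$$
Put $w(x)=\int_0^x\theta$. On each $O_h$, the function $\tau-w\circ f+w$ is locally Lipschitz with derivative zero a.e. So it is constant there.

### Proof of Theorem 2

It remains to check (W). Let $M_h$ be the uncentred maximal function of the Stieltjes measure of the variation function of $\tau\circ h$. Then
$$|\tau(hx')-\tau(hx)|\le M_h(x)|x'-x|,\qquad m\{M_h>t\}\le\frac{2\operatorname{Var}(\tau|_{O_h})}{t}.$$
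For small $c>0$, the function
$$R(y)=c\min\{\operatorname{dist}(fy,\partial U_h),\ 1/M_h(fy)\},\qquad y\in O_h,$$
is a regularity radius. It satisfies
$$m\{R<r\}\le Cr\sum_h\Lambda_h\big(1+\operatorname{Var}(\tau|_{O_h})\big).$$
So Theorem 4(B) applies. ∎

### Proof of Theorem 1

For small $c$, the function $R(y)=c\operatorname{dist}(fy,\partial U_h)$, $y\in O_h$, is a regularity radius. Lemma 5 applies with $j=1$ and
$$\psi_r=\sum_h\Lambda_h\big(2-c\operatorname{dist}(\cdot,\partial U_h)/r\big)_+ .$$
A primitive is strictly differentiable wherever its integrand is continuous, and a Riemann integrable function is continuous a.e. So Theorem 4(A) gives exponential mixing when $\tau$ is not cohomologous to a piecewise constant.

The converse adapts Ruelle's obstruction [R]. Let $\tau=w\circ f-w+\chi$ and $b\ne0$. Take $\psi=e(b(z-w(x)))$ and $\varphi=\bar\psi$. Then
$$\operatorname{Cor}_{\varphi,\psi}(kn_0)=\int P_b^k\rho\,dm,\qquad\text{where }P_b=L^{n_0}(e(b\chi_{n_0})\,\cdot\,).$$
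The operator $P_b$ multiplies each $T_h$ by a unimodular constant. So it satisfies (14) uniformly in $b$.

By Dirichlet's theorem, there are integers $b_i\ge1$ with $e(b_i\chi)\to1$ a.e. Since $V$ embeds in $L^\infty$, it follows that $\|P_{b_i}-L^{n_0}\|_{V\to L^1}\to0$.

The Keller–Liverani theorem [KL] applies under exactly these conditions: uniform $L^1$ bounds, a uniform Lasota–Yorke inequality, and convergence in the $V\to L^1$ norm. It shows that, for large $i$, the operator $P_{b_i}$ has a simple eigenvalue $\zeta_i\to1$. Its spectral projection converges to $u\mapsto\rho\int u$ in the $V\to L^1$ norm, and the rest of the spectrum lies in a fixed disc of radius less than $1$.

Hence $\int P_{b_i}^k\rho\sim c_i\zeta_i^k$ as $k\to\infty$, with $c_i\ne0$. This rules out (1) for every $\gamma>0$. ∎

## 8. Proof of Theorem 3

Put $I_\tau(b,n)=\int e(b\tau_n)\,dm$ and $t_n=\sqrt{\omega_nn}$. Let $\mathcal U_j$ be the set of $\tau\in\mathcal X$ for which there are integers $n\ge j$ and $b$ with
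$$j\le b\le e^{t_n},\qquad|I_\tau(b,n)|>e^{-t_n}.$$
Each $\mathcal U_j$ is open. We show that it is dense. Fix $\tau$ with $\operatorname{Lip}\tau<1$, and an arbitrarily small $\delta>0$ with $\operatorname{Lip}\tau+3\delta\le1$.

**Step 1: a small set in which many orbits stay for a long time.** Let $P$ be a large integer, and put $n=P^2$. Let $\ell$ be the least integer with $2P\,2^{-\ell}\le\delta$. For large $P$ we have $\ell\le P/2$. Define
$$E=\bigcup_{i=0}^{2P-1}f^{-i}[0,2^{-\ell}]\subset\mathbb T.$$
Then $m(E)\le\delta$, and $E$ is a union of closed dyadic intervals of length $8^{-P}$. Its complement therefore has at most $8^P$ components, each of length at least $8^{-P}$.

Split the binary expansion of a point into blocks of length $P$. The expected number of occurrences of the word $10^\ell$ inside one block is
$$s_0=(P-\ell)2^{-\ell-1}\in[\delta/16,\ \delta/4].$$
Occurrences at two different positions are either incompatible or independent. By the Bonferroni inequality, a block contains the word with probability at least $s_0-s_0^2/2\ge\delta/32$.

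Suppose each of the first $P+1$ blocks of $x$ contains the word. For $i<n$, the digits $i+1,\dots,i+2P$ include one of these blocks, so $f^ix\in E$. Therefore
$$p_*:=m\Big(\bigcap_{i<n}f^{-i}E\Big)\ge(\delta/32)^{P+1}.$$

**Step 2: flattening $\tau$ on $E$.** Put
$$\kappa=\frac{p_*}{8n8^P},\qquad S=\frac4{\kappa p_*},\qquad b=\Big\lceil\frac{8^P+S}{\delta}\Big\rceil.$$
Define $\tilde\tau$ by $\tilde\tau(0)=\tau(0)$ and
$$\tilde\tau'=(\tau'+c)1_{E^c},\qquad c=\frac1{m(E^c)}\int_E\tau'.$$
This derivative has mean zero, so $\tilde\tau$ is a function on $\mathbb T$. It is constant on each component of $E$. Also $|c|\le2\delta$ and $\|\tilde\tau'-\tau'\|_1\le2\delta$.

On each component of $E$, let $v$ be the constant in $[0,1/b)$ for which $b(\tilde\tau+v)$ is an integer. Extend $v$ affinely across the gaps, so that $\operatorname{Lip}v\le8^P/b$. With $\Delta=\operatorname{dist}(\cdot,E)$, set
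$$\tau^{(s)}=\tilde\tau+v+s\Delta/b,\qquad0\le s\le S.$$
Every $\tau^{(s)}$ belongs to $\mathcal X$ and lies within $C\delta$ of $\tau$. Moreover, $e(b\tau^{(s)})=1$ on $E$.

**Step 3: averaging over $s$.** Let $\Delta_n=\sum_{i<n}\Delta\circ f^i$. We split the $x$-integral in $S^{-1}\int_0^SI_{\tau^{(s)}}(b,n)\,ds$ into three parts.

- The set $\{\Delta_n=0\}$ contributes exactly $p_*$.
- The set $\{0<\Delta_n<\kappa\}$ has measure at most $n\,m\{0<\Delta<\kappa\}\le2n8^P\kappa=p_*/4$.
- On $\{\Delta_n\ge\kappa\}$, we have $|S^{-1}\int_0^Se(s\Delta_n)\,ds|\le1/(S\kappa)=p_*/4$.

So $|I_{\tau^{(s)}}(b,n)|\ge p_*/2$ for some $s$. For fixed $\delta$, both $\log b$ and $\log(2/p_*)$ are $O(P)=O(\sqrt n)=o(t_n)$. Also $b\ge8^P$. Thus $\tau^{(s)}\in\mathcal U_j$ for large $P$, and $\mathcal U_j$ is dense.

**Step 4: non-cohomology is generic.** By §7 and (15), a function $\tau\in\mathcal X$ is cohomologous to a piecewise constant exactly when $\tau'=2\theta\circ f-\theta$ for some $\theta$ with $\|\theta\|_\infty\le1$. By weak-$*$ compactness, these $\tau$ form a closed set.

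This set is the intersection of the convex set $\mathcal X$ with a linear space. It does not contain $\tau_*=\sin(2\pi x)/2\pi$, since the equation would force $\hat\theta(2^i)=-2^{i-1}$ for all $i\ge0$. Moving any of its points slightly towards $\tau_*$ leaves the set. So it is nowhere dense.

**Step 5: smooth observables.** Let $\tau\in\bigcap_j\mathcal U_j$. Choose witnesses $(b_i,n_i)$ with both coordinates strictly increasing, and put $a_i=\exp(-\omega_{n_i}\sqrt{n_i}/4)$. After passing to a subsequence,
$$\sum_{l>i}a_l^2\le\tfrac12a_i^2e^{-t_{n_i}}\quad\text{for all }i.$$
For signs $\epsilon_i=\pm1$, let
$$\varphi=\sum_ia_ie(-b_iz),\qquad\psi=\sum_i\epsilon_ia_ie(b_iz).$$
These functions are $C^\infty$, because $a_i\le b_i^{-\sqrt{\omega_{n_i}}/4}$. Their correlation is
$$\operatorname{Cor}_{\varphi,\psi}(n)=\sum_l\epsilon_la_l^2I_\tau(b_l,n).$$
Choose the signs inductively so that
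$$\Big|\sum_{l\le i}\epsilon_la_l^2I_\tau(b_l,n_i)\Big|\ge a_i^2|I_\tau(b_i,n_i)|.$$
Then, for all large $i$,
$$|\operatorname{Cor}_{\varphi,\psi}(n_i)|\ge\tfrac12a_i^2e^{-t_{n_i}}\ge e^{-\omega_{n_i}\sqrt{n_i}}.$$
Together with Step 4 and Baire's theorem, this proves Theorem 3. ∎

## References

[AM] V. Araújo, I. Melbourne, *Exponential decay of correlations for nonuniformly hyperbolic flows with a $C^{1+\alpha}$ stable foliation, including the classical Lorenz attractor*, Ann. Henri Poincaré 17 (2016).

[B] O. Butterley, *Exponential mixing for singular skew-products*, Nonlinearity 37 (2024), 115018.

[BE] O. Butterley, P. Eslami, *Exponential mixing for skew products with discontinuities*, Trans. Amer. Math. Soc. 369 (2017); arXiv:1405.7008.

[BT] H. Bruin, D. Terhesiu, *The Dolgopyat inequality in bounded variation for non-Markov maps*, arXiv:1604.07013.

[CF] R. Castorrini, K. Fernando, *Dolgopyat estimate for partially hyperbolic systems: limit theorems and exponential mixing*, arXiv:2611.06314.

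[D1] D. Dolgopyat, *On decay of correlations in Anosov flows*, Ann. of Math. 147 (1998).

[D2] D. Dolgopyat, *On mixing properties of compact group extensions of hyperbolic systems*, Israel J. Math. 130 (2002).

[E] P. Eslami, *Stretched-exponential mixing for $C^{1+\alpha}$ skew products with discontinuities*, Ergodic Theory Dynam. Systems 37 (2017); arXiv, May 2014.

[G] S. Gouëzel, *Local limit theorem for nonuniformly partially hyperbolic skew-products and Farey sequences*, Duke Math. J. 147 (2009).

[H] P. Hajłasz, *Sobolev spaces on an arbitrary metric space*, Potential Anal. 5 (1996).

[K] G. Keller, *Generalized bounded variation and applications to piecewise monotonic transformations*, Z. Wahrsch. Verw. Gebiete 69 (1985).

[KL] G. Keller, C. Liverani, *Stability of the spectrum for transfer operators*, Ann. Scuola Norm. Sup. Pisa 28 (1999).

[R] D. Ruelle, *Flots qui ne mélangent pas exponentiellement*, C. R. Acad. Sci. Paris 296 (1983).

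[S] B. Saussol, *Absolutely continuous invariant measures for multidimensional expanding maps*, Israel J. Math. 116 (2000).

[T] M. Tsujii, *Decay of correlations in suspension semi-flows of angle-multiplying maps*, Ergodic Theory Dynam. Systems 28 (2008).
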